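\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,mathrsfs,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Db}{\mathrm{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Dirac Green's functions from the Cauchy--Pompeiu formula]{Green's functions for magnetic Dirac operators from the Cauchy--Pompeiu formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

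\begin{document}

\begin{abstract}
We give a short proof of a theorem of Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer on the continuity and exponential localization of the Green's function of magnetic Dirac operators on a half-plane. A non-zigzag boundary condition glues the two components of a spinor into one function on the plane. The Cauchy--Pompeiu formula for this function then handles the edge, the field and a bounded potential in a single step. We also determine how the constant behaves near the real axis: a uniform estimate holds with the factor $|\operatorname{Im}z|^{-2}$, and an example shows that it fails with $|\operatorname{Im}z|^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and main results}

Cornean, Moscolari and S{\o}rensen \cite{CMS} derived the bulk-edge correspondence for Dirac--Landau operators with the infinite mass boundary condition from pointwise estimates on the resolvent kernel. Barbaroux, Cornean, Le Treust, Raymond and Stockmeyer \cite{BCLRS} extended these estimates to all constant non-zigzag boundary conditions and all bounded Hermitian potentials. They had shown earlier that the correspondence can fail in the zigzag case \cite{zigzag}. More recently, Bal \cite{Bal} has studied general elliptic half-plane problems with smooth bounded coefficients, a class which excludes constant magnetic fields and rough potentials.

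The proof in \cite{BCLRS} has three stages. The free resolvent is computed by a partial Fourier transform and estimated by a contour deformation. The potential is then added by a resolvent expansion. Finally, the field is added by a perturbation argument at large imaginary energy, and a further expansion reaches the other energies. We replace these stages by one local identity, which holds for all fields, potentials and energies.

\subsection{Main results}
Let $\R^2_+=\R\times(0,+\infty)$, $b\in\R$, $\gamma\in(0,+\infty)$ and $W=W^*\in L^\infty(\R^2_+,\C^{2\times2})$. Writing $\sigma=(\sigma_1,\sigma_2)$, we consider in $L^2(\R^2_+,\C^2)$ the operator
\[
\D=\D_{b,W}=-i\sigma\cdot\nabla+bx_2\sigma_1+W\,,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\]
with the boundary condition
\begin{equation}\label{eq.bc}
\psi_2(x_1,0)=\gamma\,\psi_1(x_1,0)\,.
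\end{equation}
Let $\mathscr{H}_\gamma$ be the space of spinors which are $H^1$ on every bounded open subset of $\R^2_+$ and satisfy \eqref{eq.bc}. As in \cite{BCLRS}, it is part of the setting that $\D$ is self-adjoint on a subspace of $\mathscr{H}_\gamma$ (see \cite[Theorem 1.15]{bag} and \cite[Remark 1.1]{zigzag}). Necessarily,
\begin{equation}\label{eq.dom}
\Dom(\D)=\{\psi\in\mathscr{H}_\gamma:\ \psi\in L^2,\ \D\psi\in L^2\}\,,
\end{equation}
because a cutoff and an integration by parts show that $\D$ is still symmetric on the right-hand side.

\begin{notation}
For a matrix $A$, we write $|A|$ for the operator norm and $A^\dagger$ for the conjugate transpose. We put $\langle x\rangle=(1+|x|^2)^{1/2}$. The indicator function of a set $X$ is $\1_X$, and $\1_x$ is that of $\{y\in\R^2_+:|y-x|\leq2\}$.
\end{notation}

\begin{theorem}\label{thm.main}
Let $z=u+iv\in\C\setminus\R$ and $c\in(0,1)$.

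\noindent{\rm (i)} The operator $(\D_{b,W}-z)^{-1}$ has an integral kernel $G_z(x,x')$, jointly continuous on $\{x\neq x'\}$.

\noindent{\rm (ii)} With $\kappa=|z|+|b|^{1/2}+\|W\|_\infty$ and a constant $C_\gamma$ depending only on $\gamma$,
\begin{equation}\label{eq.main}
|G_z(x,x')|\leq C_\gamma\left(\frac{1}{|x-x'|}+\frac{\kappa^2}{(1-c)|v|}\right)e^{-c|v||x-x'|}\,.
\end{equation}

\noindent{\rm (iii)} With $\nu=\min(1,|v|)$ and a constant $C$ depending only on $\gamma$, $c$, $b$ and $\|W\|_\infty$,
\begin{equation}\label{eq.polar}
|G_z(x,x')|\leq C\,\min\big(\langle x-x'\rangle,\nu^{-1}\big)\,\frac{\langle u\rangle^2}{\nu}\,\frac{e^{-c|v||x-x'|}}{|x-x'|}\,.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{BCLRS} consists of (i) and of the following assertion: given $\gamma$, $b$, $W$, $z$ and $c$, there is a constant $C'$ such that
\begin{equation}\label{eq.source}
|G_z(x,x')|\leq C'\,\frac{\langle u\rangle^6}{\nu}\,\frac{e^{-c|v||x-x'|}}{|x-x'|}\qquad\text{for all }x\neq x'\,.
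\end{equation}
This follows from \eqref{eq.polar}, even with $\langle u\rangle^2$ in place of $\langle u\rangle^6$. Our $C'$ is independent of $u$. It is also independent of $v$ when $|v|$ stays away from zero, or when $|x-x'|$ stays bounded.

The form of \eqref{eq.source}, and the notation $C_{\gamma,c}$ used for $C'$ in \cite{BCLRS}, suggest a stronger reading, with one constant for all $z$, $x$ and $x'$. \emph{We do not prove that version, because it is false.}

\begin{proposition}\label{prop.sharp}
Let $b=1$ and $\gamma\in(0,+\infty)$. There exist a bounded Hermitian potential $W$ and $\delta>0$ such that, for all large integers $n$,
\[
\sup_{|x-x'|\geq n}|G_{i/n}(x,x')|\geq\delta n\,.
\]
\end{proposition}

Indeed, \eqref{eq.source} would bound this supremum by $C'$. Thus the growth $C'=O(\nu^{-1})$ given by \eqref{eq.polar} is optimal.

\begin{remark}
The missing factor can be located in the case $0<\lambda<1$ of \cite[Proposition 3.1]{BCLRS}. A remainder is bounded there by $C\lambda^{-1}e^{-c\lambda|x-x'|}$, in agreement with \eqref{eq.main}. Extracting $|x-x'|^{-1}$ from this exponential costs a second factor $\lambda^{-1}$.
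\end{remark}

The second main result of \cite{BCLRS} needs no correction, and it follows from the same lemmas. Extend $W$ to a bounded Hermitian function on $\R^2$, and let $\Db=\Db_{b,W}$ be the corresponding self-adjoint bulk operator in $L^2(\R^2,\C^2)$.

\begin{theorem}[{\cite[Theorem 1.4]{BCLRS}}]\label{thm.F}
Let $F\in\mathscr{S}(\R)$ be real-valued. Then $F(\D)$ and $F(\Db)$ have jointly continuous kernels, and for each $m\geq1$ there is a constant $C_m$ such that:

\noindent{\rm (i)} both kernels are bounded by $C_m\langle x-x'\rangle^{-m}$;

\noindent{\rm (ii)} $|F(\D)(x,x)-F(\Db)(x,x)|\leq C_m\langle x_2\rangle^{-m}$ for all $x\in\R^2_+$.
\end{theorem}

We refer to \cite{CMS} and \cite[Section 1.2]{BCLRS} for the passage from such estimates to the bulk-edge correspondence.

\subsection{The strategy and its sources}
We use only the zero-energy, zero-field Green's function, which is a rational function for every $\gamma$. We truncate it at unit distance and put all lower-order terms into an error operator. This operator need not be small, since nothing has to be inverted: the resolvent is already known to exist. All the exponential decay comes from the Combes--Thomas argument \cite{CT}.

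The individual ingredients are classical. Bounded lower-order terms are treated by the Cauchy--Pompeiu formula in the theory of generalized analytic functions \cite{Vekua}. The method of images is used for $\gamma=1$ in \cite{CMS} and on a disc in \cite{Falomir}, and truncated Dirac Green's functions appear, for instance, in \cite[Section 7]{AG}. The magnetic phase comes from gauge covariant perturbation theory, as in \cite{CMS,BCLRS}. The two-sided expansion \eqref{eq.expansion} follows the pattern of \cite[Section 4.1]{BCLRS}, and Lemma~\ref{lem.products}(ii) uses an idea of Simon \cite[Lemma B.7.8]{Simon} which also appears there. We prove everything that we need from these sources.

\subsection{Structure of the paper}
Section~\ref{sec.local} establishes the local identity, and Section~\ref{sec.resolvent} deduces Theorem~\ref{thm.main} from it. These two sections are independent of what follows. Section~\ref{sec.functions} contains the proof of Theorem~\ref{thm.F}, and the appendix that of Proposition~\ref{prop.sharp}.

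\section{A local Cauchy formula}\label{sec.local}

Let $k_N(x)=|x|^{-1}\1_{\{|x|\leq N\}}$, so that $k_N\in L^p(\R^2)$ for $1\leq p<2$. We call a measurable matrix kernel $A$ on $\R^2_+\times\R^2_+$ \emph{polar of range $N$} if
\[
|A(x,y)|\leq C\,k_N(x-y)
\]
and if $A(\cdot,y)$ is continuous on $\R^2_+\setminus\{y\}$ for every $y$. No continuity in $y$ is required. The associated operator, also denoted by $A$, is bounded on $L^2$ by Young's inequality.

\begin{lemma}\label{lem.local}
There are polar kernels $S$ and $T$ of range $1$, with $S$ jointly continuous off the diagonal, such that
\begin{equation}\label{eq.local}
\psi=S\D\psi+T\psi\qquad\text{for all }\psi\in\mathscr{H}_\gamma\,.
\end{equation}
Their constants depend only on $\gamma$ and on upper bounds for $|b|$ and $\|W\|_\infty$.
\end{lemma}

\begin{proof}
\textbf{Unfolding.} Identify $y\in\R^2$ with $y_1+iy_2\in\C$, and let $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Then $\D_0\phi:=-i\sigma\cdot\nabla\phi=-2i\,(\partial\phi_2,\bar\partial\phi_1)^\top$. To $\phi\in\mathscr{H}_\gamma$ we associate the scalar function
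\begin{equation}\label{eq.unfold}
\Phi(y)=\begin{cases}\phi_1(y)&\text{if }y_2\geq0\,,\\ \gamma^{-1}\phi_2(\bar y)&\text{if }y_2\leq0\,.\end{cases}
\end{equation}
Condition \eqref{eq.bc} says exactly that the two definitions agree on the real axis. Hence $\phi\mapsto\Phi$ identifies $\mathscr{H}_\gamma$ with $H^1_{\mathrm{loc}}(\C)$. The derivative $\bar\partial\Phi(y)$ equals $\frac i2(\D_0\phi)_2(y)$ above the axis and $\frac{i}{2\gamma}(\D_0\phi)_1(\bar y)$ below it.

If $\phi$ is Lipschitz with bounded support, so is $\Phi$, and the Cauchy--Pompeiu formula $\Phi(x)=\pi^{-1}\int_{\R^2}(x-y)^{-1}\bar\partial\Phi(y)\dd y$ holds at every point. Since $\phi(x)=(\Phi(x),\gamma\Phi(\bar x))^\top$, it gives
\begin{equation}\label{eq.cauchy}
\phi(x)=\int_{\R^2_+}E(x,y)\,\D_0\phi(y)\dd y\,,\qquad
E(x,y)=\frac{i}{2\pi}\begin{pmatrix}\gamma^{-1}(x-\bar y)^{-1}&(x-y)^{-1}\\ (\bar x-\bar y)^{-1}&\gamma\,(\bar x-y)^{-1}\end{pmatrix}.
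\end{equation}
For $x,y\in\R^2_+$ we have $|x-\bar y|\geq|x-y|$, and therefore $|E(x,y)|\leq C_\gamma|x-y|^{-1}$.

\smallskip
\noindent\textbf{Localization.} Fix $\chi\in C_0^\infty(\R^2)$, supported in the unit disc, with $\chi(0)=1$. Put
\[
\theta_x(y)=e^{ibx_2(y_1-x_1)}\chi(y-x)\,.
\]
The product rule gives $\D_0(\theta_x\psi)=\theta_x\D\psi+V_x\psi$, where
\[
V_x(y)=e^{ibx_2(y_1-x_1)}\Big(-i\sigma\cdot\nabla\chi(y-x)+\chi(y-x)\big(b(x_2-y_2)\sigma_1-W(y)\big)\Big)\,.
\]
We use an everywhere bounded representative of $W$. Then $V_x(y)$ vanishes for $|x-y|>1$, is bounded by $C(1+|b|+\|W\|_\infty)$, and is continuous in $x$. So the kernels
\[
S(x,y)=E(x,y)\,\theta_x(y)\,,\qquad T(x,y)=E(x,y)\,V_x(y)
\]
have the stated properties.

If $\psi\in\mathscr{H}_\gamma$ is smooth up to the boundary, then \eqref{eq.local} at the point $x$ is \eqref{eq.cauchy} for $\phi=\theta_x\psi$. Every $\psi\in\mathscr{H}_\gamma$ is a limit of such spinors, in $H^1$ on bounded sets: mollify its unfolding \eqref{eq.unfold}. The identity passes to the limit because $S$ and $T$ are bounded on $L^2$ and have finite range.
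\end{proof}

\section{The resolvent kernel}\label{sec.resolvent}

\subsection{Two elementary lemmas}

\begin{lemma}[Combes--Thomas estimate]\label{lem.CT}
Let $X,Y\subset\R^2_+$ be measurable sets at distance $d$. For $z=u+iv\notin\R$ and $c\in(0,1)$,
\[
\|\1_X(\D-z)^{-1}\1_Y\|\leq\frac{e^{-c|v|d}}{(1-c)|v|}\,.
\]
\end{lemma}

\begin{proof}
Let $h=c|v|\min(d,\operatorname{dist}(\cdot,Y))$, let $f$ vanish outside $Y$, and put $\psi=(\D-z)^{-1}f$. As $h$ is bounded and Lipschitz, $e^h\psi$ lies in the domain \eqref{eq.dom}, and $(\D-z)e^h\psi=f-i(\sigma\cdot\nabla h)e^h\psi$. Hence
\[
|v|\,\|e^h\psi\|\leq\|(\D-z)e^h\psi\|\leq\|f\|+c|v|\,\|e^h\psi\|\,.
\]
It remains to note that $h=c|v|d$ on $X$.
\end{proof}

Continuity will come from Vitali's theorem: on a bounded set, a sequence which is bounded in $L^{3/2}$ and converges almost everywhere converges in $L^p$ for $1\leq p<3/2$.

\begin{lemma}[Products of polar kernels]\label{lem.products}
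\leavevmode

\noindent{\rm (i)} If $A$ and $B$ are polar of ranges $N$ and $N'$, then $AB^*$ is polar of range $N+N'$, and its kernel is jointly continuous off the diagonal.

\noindent{\rm (ii)} Let each of $Q$ and $Q'$ be a product of two polar operators of range $1$, and let $M$ be bounded on $L^2$. Then $QM(Q')^*$ has a jointly continuous kernel, bounded at $(x,x')$ by $C\|\1_xM\1_{x'}\|$.

\noindent The constants depend only on the constants and ranges of the polar factors.
\end{lemma}

\begin{proof}
(i) The kernel is $\int A(x,y)B(x',y)^\dagger\dd y$, which vanishes for $|x-x'|>N+N'$. Since $|x-x'|\leq|x-y|+|x'-y|$, we have
\[
|A(x,y)B(x',y)^\dagger|\leq C\,\frac{k_N(x-y)+k_{N'}(x'-y)}{|x-x'|}\,.
\]
Integrating in $y$ gives the polar bound. When $(x,x')$ tends to an off-diagonal point, the integrand converges for almost every $y$, and the same inequality bounds it in $L^{3/2}$. By Vitali's theorem the integral converges.

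(ii) Write $Q=AB$. By Vitali's theorem, $x\mapsto A(x,\cdot)$ is continuous into $L^{4/3}$, and it is bounded. Young's inequality $L^{4/3}*L^{4/3}\subset L^2$ then shows that
\[
q_x:=Q(x,\cdot)^\dagger=\int B(w,\cdot)^\dagger A(x,w)^\dagger\dd w
\]
is a bounded continuous function of $x$ with values in $L^2$. Moreover, $q_x=\1_xq_x$. For continuous $f$ with compact support we have $Q^*f=\int q_xf(x)\dd x$, as an $L^2$-valued integral. Define $q'_{x'}$ from $Q'$ in the same way. Inserting these integrals in $\langle Q^*f,M(Q')^*g\rangle$ shows that $QM(Q')^*$ has the kernel
\[
(x,x')\mapsto\int q_x(y)^\dagger\,(Mq'_{x'})(y)\dd y\,,
\]
where $M$ acts on each column. Both claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
The dilation $x\mapsto\kappa x$ preserves \eqref{eq.bc}. It replaces $(b,W,z)$ by $(b/\kappa^2,\,W(\cdot/\kappa)/\kappa,\,z/\kappa)$, and if $\widetilde G$ is the resolvent kernel for these new data, then $G_z(x,x')=\kappa\,\widetilde G(\kappa x,\kappa x')$. So it suffices to prove (i) and (ii) when $\kappa=1$. In that case $|z|,|b|,\|W\|_\infty\leq1$, and the constants in Lemma~\ref{lem.local} depend only on $\gamma$.

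Let $R=(\D-z)^{-1}$, and let $T_z=T+zS$, which is polar of range $1$. Applying \eqref{eq.local} to $\psi=Rf$ gives the first of the identities
\[
R=S+T_zR\,,\qquad R=S^*+R\,T_{\bar z}^*\,.
\]
The second is the adjoint of the first at $\bar z$. Together they give $R=P+T_zRT_{\bar z}^*$, with $P=S+T_zS^*$. Inserting this formula into itself, we obtain
\begin{equation}\label{eq.expansion}
R=P+T_zPT_{\bar z}^*+T_z^2\,R\,(T_{\bar z}^2)^*\,.
\end{equation}

By Lemma~\ref{lem.products}(i), $P$ is polar and jointly continuous off the diagonal, hence so is $P^*$. Two more applications give the same for $T_zP=T_z(P^*)^*$ and for $(T_zP)T_{\bar z}^*$. The first two terms of \eqref{eq.expansion} are thus continuous off the diagonal and bounded by $C_\gamma k_4(x-x')$. By Lemmas~\ref{lem.products}(ii) and \ref{lem.CT}, the last term has a jointly continuous kernel bounded by
\[
C_\gamma\|\1_xR\,\1_{x'}\|\leq C_\gamma\,\frac{e^{-c|v|(|x-x'|-4)}}{(1-c)|v|}\,.
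\]
Since $|v|\leq1$, these bounds add up to \eqref{eq.main}. The right-hand side of \eqref{eq.main} is an integrable function of $x-x'$, so the kernel represents $R$ on all of $L^2$. This proves (i) and (ii).

For (iii), let $\kappa$ be arbitrary and put $d=|x-x'|$. We use (ii) with $c'=(1+c)/2$, together with $d\,e^{-(c'-c)|v|d}\leq C\min(d,|v|^{-1})$, and get
\[
d\,e^{c|v|d}\,|G_z(x,x')|\leq C\Big(1+\frac{\kappa^2}{|v|}\min(d,|v|^{-1})\Big)\,.
\]
As $\kappa\leq C\langle u\rangle\max(1,|v|)$, the right-hand side is at most $C\langle u\rangle^2$ if $|v|\geq1$, and at most $C\langle u\rangle^2|v|^{-1}\min(\langle d\rangle,|v|^{-1})$ if $|v|\leq1$. This is \eqref{eq.polar}. \qed

\begin{remark}\label{rem.bulk}
On the whole plane, the Cauchy--Pompeiu formula for $\phi_1$ and $\overline{\phi_2}$ gives \eqref{eq.cauchy} with the diagonal entries of $E$ replaced by $0$. All the results of Sections~\ref{sec.local} and \ref{sec.resolvent}, including Theorem~\ref{thm.main}, therefore hold for $\Db$. On the half-plane, these two entries are the only place where $\gamma$ enters the estimates, and one of them blows up in each zigzag limit.
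\end{remark}

\section{Smooth functions of the edge and bulk operators}\label{sec.functions}

We use the Helffer--Sj\"ostrand formula \cite{Davies} in the following form. For $F\in\mathscr{S}(\R)$ and $N\geq1$, there is a function $a$ on $\R\times[-1,1]$ with $|a(u,v)|\leq C\langle u\rangle^{-2}|v|^N$ such that, for every self-adjoint operator $H$,
\begin{equation}\label{eq.HS}
F(H)=\int_{\R\times[-1,1]}a(u,v)\,(H-u-iv)^{-1}\dd u\dd v\,.
\end{equation}
We also note that
\begin{equation}\label{eq.trade}
e^{-|v|d/2}\leq C_m|v|^{-m}\langle d\rangle^{-m}\qquad\text{for }d\geq0\,,\ 0<|v|\leq1\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm.F}(i)}
For $\psi\in\Dom(\D^2)$, applying \eqref{eq.local} to $\psi$ and to $\D\psi$ gives
\begin{equation}\label{eq.twice}
\psi=\sum_{j=0}^2Q_j\D^j\psi\,,\qquad Q_0=T^2,\quad Q_1=ST+TS,\quad Q_2=S^2.
\end{equation}
With $F_n(t)=t^nF(t)$, it follows that $F_n(\D)=\sum_jQ_jF_{n+j}(\D)$. Combining this identity with its adjoint, we get
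\begin{equation}\label{eq.F}
F(\D)=\sum_{j,\ell=0}^2Q_j\,F_{j+\ell}(\D)\,Q_\ell^*\,.
\end{equation}
By Lemma~\ref{lem.products}(ii), $F(\D)$ has a jointly continuous kernel bounded by $C\sum_{n=0}^4\|\1_xF_n(\D)\1_{x'}\|$. Each of these norms is at most $C_m\langle x-x'\rangle^{-m}$, by \eqref{eq.HS} with $N\geq m+1$, Lemma~\ref{lem.CT} with $c=1/2$, and \eqref{eq.trade}. By Remark~\ref{rem.bulk}, the same proof applies to $\Db$. \qed

\subsection{Proof of Theorem \ref{thm.F}(ii)}
In view of (i), we may assume that $x_2>3$. Let $\eta=\eta(x_2)$ be smooth, with $\eta=0$ for $x_2\leq1/2$ and $\eta=1$ for $x_2\geq1$. Multiplication by $\eta$ maps $\Dom(\Db)$ into $\Dom(\D)$. For $\psi\in\Dom(\Db)$, formula \eqref{eq.local} applied to $\eta\psi$ shows that $\psi=S\Db\psi+T\psi$ on $\{x_2>2\}$. Hence \eqref{eq.twice} holds for $\Db$ on $\{x_2>3\}$, with the same $Q_j$, and so does \eqref{eq.F} between functions supported in this region. Subtracting and using Lemma~\ref{lem.products}(ii), we find
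\[
|F(\D)(x,x)-F(\Db)(x,x)|\leq C\sum_{n=0}^4\big\|\1_x\big(F_n(\D)-F_n(\Db)\big)\1_x\big\|\,.
\]
Now $\eta\1_x=\1_x$, the supports of $\1_x$ and $\eta'$ are at distance at least $x_2-3$, and
\[
(\D-z)^{-1}\eta-\eta\,(\Db-z)^{-1}=(\D-z)^{-1}\,i\sigma_2\eta'\,(\Db-z)^{-1}\,.
\]
Lemma~\ref{lem.CT} therefore gives
\[
\big\|\1_x\big((\D-z)^{-1}-(\Db-z)^{-1}\big)\1_x\big\|\leq C|v|^{-2}e^{-|v|(x_2-3)/2}\,.
\]
We conclude by \eqref{eq.trade} and \eqref{eq.HS} with $N\geq m+2$. \qed

\appendix

\section{Proof of Proposition \ref{prop.sharp}}

The example consists of two bound states at distance $n$, weakly coupled to a channel which joins them. A similar configuration is used for quantum state transfer \cite{Wojcik}. We prescribe the solution first and then read off the potential, as in inverse constructions for the Dirac equation (see, \emph{e.g.}, \cite{OS}).

Let $n\geq32$ and $v=1/n$. All constants $C$ below are independent of $n$. The first three steps take place on the whole plane.

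\smallskip
\noindent\textbf{The density and the current.} Define an even function $r$ and an odd function $J$ on $\R$ by
\[
r(t)=e^{-32vt}\big(32v+e^{-t}+e^{-|t-n|}\big)\,,\qquad
J(t)=4v\min(t,1)\int_t^\infty r(\tau)\dd\tau\qquad(t\geq0)\,.
\]
Then $0<r\leq3$, $|r'|\leq2r$, and $r\geq C^{-1}$ on $[-1,1]\cup[n+1,n+2]$. From $\int_t^\infty r\leq4e^{-32vt}$ we get $|J|\leq r/2$. The function $s=J'+4vr$ satisfies $|s|\leq Cv\1_{[-1,1]}$, and so $|J'|\leq Cr$. Put
\[
\rho(x)=r(x_1)(1+2x_2^2)e^{-x_2^2}\,,\qquad j(x)=\big(J(x_1),\,2v\,r(x_1)x_2\big)e^{-x_2^2}\,.
\]
Differentiating, we find
\begin{equation}\label{eq.continuity}
\operatorname{div}j+2v\rho=s(x_1)e^{-x_2^2}\,.
\end{equation}
By the bounds above, the function
\[
\zeta=\frac{j_1+ij_2}{\rho}=\frac{J(x_1)/r(x_1)+2ivx_2}{1+2x_2^2}
\]
satisfies $|\zeta|\leq3/4$ and $|\nabla\zeta|+|x_2\zeta|\leq C$.

\smallskip
\noindent\textbf{The spinor.} Let $\omega=\big(1+\sqrt{1-|\zeta|^2}\big)^{1/2}$ and $\psi=\sqrt{\rho/2}\,(\omega,\zeta/\omega)^\top$. This spinor is locally Lipschitz and square integrable. It satisfies $|\psi|^2=\rho$ and $2\overline{\psi_1}\psi_2=\rho\zeta$; the second identity means that $\psi^\dagger\sigma\psi=j$.

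Write $\psi=e^{-x_2^2/2}\phi$. The bounds on $r$ and $\zeta$ give $|\nabla\phi|+|x_2\phi_2|\leq C|\phi|$. Since
\[
\Db_{1,0}\psi=e^{-x_2^2/2}\big(-i\sigma\cdot\nabla\phi+(2x_2\phi_2,0)^\top\big)\,,
\]
we obtain $|\Db_{1,0}\psi|\leq C|\psi|$ almost everywhere.

\smallskip
\noindent\textbf{The potential.} Define
\[
f=-\frac{i\,s(x_1)e^{-x_2^2}}{2\rho}\,\psi\,,\qquad \xi=f-(\Db_{1,0}-iv)\psi\,.
\]
We have $|f|\leq Cv\1_{\{|x_1|\leq1\}}|\psi|$, hence $\|f\|_{L^1}\leq C/n$ and $|\xi|\leq C|\psi|$. Moreover,
\[
\operatorname{Im}\big(\psi^\dagger(\Db_{1,0}-iv)\psi\big)=-\tfrac12\operatorname{div}j-v\rho\,,
\]
so \eqref{eq.continuity} says that $\psi^\dagger\xi$ is real. Consequently, the matrix
\[
W_n=\rho^{-1}\big(\xi\psi^\dagger+\psi\xi^\dagger-(\psi^\dagger\xi)\,\mathrm{Id}\big)
\]
is Hermitian, with $|W_n|\leq C$ and $W_n\psi=\xi$. Writing $\psi_n$ and $f_n$ for $\psi$ and $f$, we have shown that
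\[
(\Db_{1,W_n}-i/n)\,\psi_n=f_n\,.
\]
The unit square $\Sigma_n=[n+1,n+2]\times[0,1]$ is at distance at least $n$ from the support of $f_n$, and $|\psi_n|\geq C^{-1}$ on $\Sigma_n$.

\smallskip
\noindent\textbf{One potential for all $n$.} Choose $\eta_n\in C_0^\infty(\R^2;[0,1])$, equal to $1$ on $\Sigma_n$, and with gradient so small that $g_n=-i(\sigma\cdot\nabla\eta_n)\psi_n$ satisfies $\|g_n\|_{L^2}\leq n^{-2}$. The magnetic translations $\psi\mapsto e^{-ip_2x_1}\psi(\cdot-p)$, $p\in\R^2$, commute with $\Db_{1,0}$. We may thus translate each configuration so that the supports of the $\eta_n$ lie in pairwise disjoint closed discs in $\R^2_+$. Let $W=W_n$ on the $n$-th disc and $W=0$ elsewhere.

Then $\eta_n\psi_n\in\Dom(\D_{1,W})$ for every $\gamma$, and
\[
\eta_n\psi_n=(\D_{1,W}-i/n)^{-1}(\eta_nf_n+g_n)\,.
\]
Taking norms in $L^2(\Sigma_n)$, and using that the resolvent has norm at most $n$, we get
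\[
C^{-1}\leq\|f_n\|_{L^1}\sup_{|x-x'|\geq n}|G_{i/n}(x,x')|+n\|g_n\|_{L^2}
\leq\frac Cn\sup_{|x-x'|\geq n}|G_{i/n}(x,x')|+\frac1n\,.
\]
For large $n$ this is the claim. \qed

\begin{thebibliography}{99}

\bibitem{AG}
B.~Ammann and N.~Gro{\ss}e.
$L^p$-spectrum of the Dirac operator on products with hyperbolic spaces.
arXiv:1405.2830, 2014.

\bibitem{Bal}
G.~Bal.
A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems.
arXiv:2610.05616, 2026.

\bibitem{zigzag}
J.-M. Barbaroux, H.~D. Cornean, L.~Le~Treust, N.~Raymond, and E.~Stockmeyer.
Magnetic Dirac systems: violation of bulk-edge correspondence in the zigzag limit.
\emph{Lett. Math. Phys.}, 114(4):Paper No.~93, 2024.

\bibitem{BCLRS}
J.-M. Barbaroux, H.~D. Cornean, L.~Le~Treust, N.~Raymond, and E.~Stockmeyer.
Green's functions for magnetic Dirac operators and bulk-edge correspondence.
arXiv:2509.17151, 2025.

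\bibitem{bag}
J.-M. Barbaroux, L.~Le~Treust, N.~Raymond, and E.~Stockmeyer.
The Dirac bag model in strong magnetic fields.
\emph{Pure Appl. Anal.}, 5(3):643--727, 2023.

\bibitem{CT}
J.-M. Combes and L.~Thomas.
Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\emph{Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{CMS}
H.~D. Cornean, M.~Moscolari, and K.~S. S{\o}rensen.
Bulk-edge correspondence for unbounded Dirac--Landau operators.
\emph{J. Math. Phys.}, 64(2):021902, 2023.

\bibitem{Davies}
E.~B. Davies.
The functional calculus.
\emph{J. London Math. Soc.}, 52(1):166--176, 1995.

\bibitem{Falomir}
H.~Falomir, R.~E. Gamboa~Sarav\'i, M.~A. Muschietti, E.~M. Santangelo, and J.~E. Solomin.
Determinants of elliptic boundary problems for Dirac operators I. Local boundary conditions.
arXiv:funct-an/9411005, 1994.

\bibitem{OS}
J.~Oertel and R.~Sch\"utzhold.
Inverse approach to solutions of the Dirac equation for space-time dependent fields.
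arXiv:1503.06140, 2015.

\bibitem{Simon}
B.~Simon.
Schr\"odinger semigroups.
\emph{Bull. Amer. Math. Soc. (N.S.)}, 7(3):447--526, 1982.

\bibitem{Vekua}
I.~N. Vekua.
\emph{Generalized Analytic Functions}.
Pergamon Press, 1962.

\bibitem{Wojcik}
A.~W\'ojcik, T.~{\L}uczak, P.~Kurzy\'nski, A.~Grudka, T.~Gdala, and M.~Bednarska.
Unmodulated spin chains as universal quantum wires.
arXiv:quant-ph/0505097, 2005.

\end{thebibliography}

\end{document}
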